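\documentclass{amsproc}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Ree}{\mathrm{Re}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Comparing automorphic and Artin L-series by twisting]{A short comparison of automorphic and Artin L-series agreeing at degree one primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Consider a number field $F$, an irreducible Artin representation $\rho$ of its absolute Galois group $\Gamma_F$, and a cuspidal automorphic representation $\pi$ of $\GL_n(\A_F)$. Write $L(s,\rho)$ and $L(s,\pi)$ for their Euler products over the finite primes. An argument of Deligne and Serre \cite[Th\'eor\`eme 4.6]{DS} shows that these coincide as soon as almost all of their factors do. (``Almost all'' will always mean all but finitely many.) For $n=2$, Martin and Ramakrishnan \cite{MR} showed that one may also leave out the infinitely many primes which are inert in a cyclic extension $F/k$ of prime degree. This would follow from the refined strong multiplicity one theorem \cite{Ra94} if $\rho$ were known to be automorphic, and from Tchebotarev's theorem if $\pi$ were known to come from an Artin representation. Neither is assumed.

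The purpose of this note is to give a short proof of their result.

\begin{thmA}[Martin--Ramakrishnan]
Let $F$ be cyclic of prime degree over a number field $k$, let $\rho:\Gamma_F\to\GL_2(\C)$ be continuous and irreducible, and let $\pi$ be a cuspidal automorphic representation of $\GL_2(\A_F)$. Assume that $L(s,\rho_v)=L(s,\pi_v)$ for almost all primes $v$ of degree one over $k$. Then the local Langlands correspondence matches $\pi_v$ with $\rho_v$ at every place $v$, finite or infinite. Consequently $L(s,\rho)=L(s,\pi)$, this function is entire, and every $\pi_v$ is tempered.
\end{thmA}

The proof in \cite{MR}, surveyed in \cite{Ma}, estimates the Euler product over the inert primes. To make it converge far enough to the left, one base changes to solvable extensions in which these primes acquire large degree, as in Ramakrishnan's comparisons of two automorphic representations \cite{Ra15,Ra18}. One then uses Rankin--Selberg $L$-functions, Landau's lemma, a bound towards the Ramanujan conjecture with exponent below $\frac14$, the global converse theorem, the result of \cite{Ra94}, and a descent to $F$. None of these is needed here. Nor do we use recent work on Artin's holomorphy conjecture, such as \cite{Liu}.

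Instead we make the inert primes cancel. Let $\sigma$ generate $\Gal(F/k)$, and twist by a Hecke character of the form $\chi=\mu/\mu^\sigma$. Such a character is trivial at almost every inert prime, so
\[
\frac{L(s,\pi\otimes\chi)}{L(s,\rho\otimes\chi)}\bigg/\frac{L(s,\pi)}{L(s,\rho)}
\]
is a \emph{finite} Euler product. Its functional equation shows that, at each place $v$, twisting by $\chi_v$ changes the ratio of the $\gamma$-factors of $\pi_v$ and $\rho_v$ only by a constant. But at any one finite place $\chi_v$ can be made as ramified as we please, and for very ramified twists that ratio is $1$. A count of zeroes handles the infinite places.

Playing functional equations against highly ramified twists is a classical device \cite[\S12]{JL}, \cite{De,DS}. It appears in \cite[Proposition 1.5]{MR} for a finite exceptional set, and the descent in \cite{MR} also tests an inert prime by introducing ramification there. The triviality of anticyclotomic characters at inert primes is equally well known. We have not seen the two combined to remove an infinite exceptional set.

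As explained in \cite{MR}, the lack of a good enough bound towards the Ramanujan conjecture confines the earlier method essentially to $n=2$. The present argument has no such limitation, and in the last section we deduce the following.

\begin{thmB}
Let $F/k$ be any Galois extension of number fields, $\rho$ an Artin representation of $\Gamma_F$ of dimension $n\ge2$, and $\pi$ a cuspidal automorphic representation of $\GL_n(\A_F)$. Assume that $L(s,\rho_v)=L(s,\pi_v)$ for almost all primes $v$ of degree one over $k$. Then $\pi_v\otimes\eta$ and $\rho_v\otimes\eta$ have the same $L$- and $\epsilon$-factors for every place $v$ and every character $\eta$ of $F_v^\times$. In particular, $L(s,\rho)=L(s,\pi)$ is entire.
\end{thmB}

\section{Notations and preliminaries}

Until Section \ref{sec:rank}, we keep the hypotheses of Theorem A and fix a generator $\sigma$ of $\Gal(F/k)$. A prime not fixed by $\sigma$ splits completely, so it has degree one over $k$. All characters are continuous and unitary. A Hecke character is a character of $C_F=\A_F^\times/F^\times$, not necessarily of finite order. We write $X_v$ for the Pontryagin dual of $F_v^\times$ and, for finite $v$, $a(\eta)$ for the conductor exponent of $\eta\in X_v$.

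First we compare determinants. The quasi-character $\omega=\omega_\pi(\det\rho)^{-1}$ of $C_F$, where $\omega_\pi$ is the central character of $\pi$, is trivial at almost all primes of degree one. Since $|\omega|$ is a real power of the idele norm, $\omega$ is unitary. The sum of $N(v)^{-1}$ over the remaining primes converges, so $L(s,\omega)$ has a pole at $s=1$ just as $\zeta_F(s)$ does. By Hecke, $\omega=1$. Thus $\omega_\pi=\det\rho$, and each $\pi_v$ is unitary, as well as generic.

Fix a non-trivial character $\psi$ of $\A_F/F$. For a representation $\tau$ of $\GL_2(F_v)$ or of the Weil group of $F_v$, with contragredient $\check\tau$, put
\[
\gamma(s,\tau)=\epsilon(s,\tau,\psi_v)\,\frac{L(1-s,\check\tau)}{L(s,\tau)}.
\]
Neither $L$- nor $\epsilon$-factors have zeroes, and $\epsilon$-factors are entire. Let $\pi'_v$ be the representation of $\GL_2(F_v)$ attached to $\rho_v$ by the local Langlands correspondence \cite{Ku,Kn}. It is tempered, hence unitary and generic, its central character is $\det\rho_v$, and its twists have the same $L$- and $\epsilon$-factors as those of $\rho_v$. Our goal is to prove $\pi_v\simeq\pi'_v$. By hypothesis, this holds at almost all primes not fixed by $\sigma$, since unramified representations are determined by their $L$-factors.

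We recall two standard results. Completed $L$-functions are denoted by $L^*$.

\begin{theorem}[{\cite[Theorem 11.1]{JL}, \cite[\S3.5]{Tate}}]\label{global}
Let $\lambda$ be a Hecke character, and let $\tau$ be $\pi\otimes\lambda$ or the Weil group representation $\rho\otimes\lambda$. Then $L^*(s,\tau)$ is meromorphic on $\C$, and
\[
L^*(s,\tau)=\Big(\prod_v\epsilon(s,\tau_v,\psi_v)\Big)L^*(1-s,\check\tau),
\]
where almost all $\epsilon$-factors are $1$. Moreover, $L^*(s,\pi)$ is entire.
\end{theorem}

\begin{theorem}\label{local}
Let $\tau$ and $\tau'$ be irreducible unitary generic representations of $\GL_2(F_v)$ with the same central character.
\begin{enumerate}
\item[(a)] $L(s,\tau)$ has no pole in $\Ree(s)\ge\frac12$. If $v$ is infinite, each irreducible constituent of the Langlands parameter of $\tau$ has the form $\theta\otimes|\cdot|^t$ with $\theta$ unitary and $-\frac12<t<\frac12$.
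\item[(b)] If $v$ is finite, there is an $N$ such that $\gamma(s,\tau\otimes\eta)=\gamma(s,\tau'\otimes\eta)$ whenever $a(\eta)>N$.
\item[(c)] If $v$ is finite and $\gamma(s,\tau\otimes\eta)=\gamma(s,\tau'\otimes\eta)$ for all $\eta\in X_v$, then $\tau\simeq\tau'$.
\end{enumerate}
\end{theorem}

Part (a) is the trivial local bound: $\tau$ is either tempered or a complementary series $\pi(\nu|\cdot|^t,\nu|\cdot|^{-t})$ with $\nu$ unitary and $0<t<\frac12$. Part (b) is the stability of $\gamma$-factors \cite[Proposition 3.8]{JL}, \cite{JS}. Part (c) is \cite[Corollary 2.19]{JL}; unitary $\eta$ suffice there because twisting by a power of $|\cdot|$ only shifts $s$.

Finally, we will need to vary local characters independently of one another.

\begin{lemma}\label{dense}
For any finite set $T$ of places, the tuples $(\lambda_u)_{u\in T}$ coming from Hecke characters $\lambda$ are dense in $\prod_{u\in T}X_u$.
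\end{lemma}

\begin{proof}
A principal idele with some component equal to $1$ is trivial, so the continuous homomorphism $\prod_{u\in T}F_u^\times\to C_F$ is injective. By Pontryagin duality, its dual has dense image.
\end{proof}

\section{Twisting}\label{sec:twist}

Call a Hecke character $\chi$ \emph{anticyclotomic} (for $\sigma$) if $\chi(x)=\mu(x/\sigma x)$ for some Hecke character $\mu$. These characters are invisible at almost all inert primes, yet plentiful at any single place.

\begin{lemma}\label{anti}
\begin{enumerate}
\item[(i)] If $\chi$ is anticyclotomic, then $\chi_u=1$ for almost all primes $u$ fixed by $\sigma$.
\item[(ii)] Given a place $v$ and a neighborhood $U$ of $1$ in $F_v^\times$, there is an anticyclotomic $\chi$ such that $\chi_v$ is non-trivial on $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\sigma u=u$ and $x\in F_u^\times$, then $x/\sigma x$ is a unit of $F_u$. So $\chi_u=1$ whenever $\mu_u$ is unramified.

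(ii) View $F_v^\times$ inside $\A_F^\times$ and choose $x\in U$ with $\sigma x\ne x$. If $\sigma v\ne v$, any $x\ne1$ will do. If $\sigma v=v$, such an $x$ exists because the fixed field of $\sigma$ is a proper subfield of $F_v$ and so has empty interior. The idele $x/\sigma x$ is non-trivial and has almost all components equal to $1$, so it is not principal. Hence $\mu(x/\sigma x)\ne1$ for some Hecke character $\mu$.
\end{proof}

For a place $v$ and $\eta\in X_v$, put
\[
G_v(s,\eta)=\frac{\gamma(s,\pi_v\otimes\eta)}{\gamma(s,\rho_v\otimes\eta)}.
\]
By Theorem \ref{local}(a), this is holomorphic and non-zero on the line $\Ree(s)=\frac12$. Also
\begin{equation}\label{shift}
G_v(s,\eta|\cdot|^{iy})=G_v(s+iy,\eta)\qquad(y\in\R).
\end{equation}
Since the connected components of $X_v$ are the lines or circles $\{\eta|\cdot|^{iy}\}$, and these are open, $\eta\mapsto G_v(\frac12,\eta)$ is a continuous map $X_v\to\C^\times$.

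The next proposition is the only global step of the proof.

\begin{prop}\label{key}
Let $\chi$ be anticyclotomic and $v$ any place. There is a constant $c\ne0$ such that
\[
G_v(s,\eta\chi_v)=c\,G_v(s,\eta)\qquad\text{for all }\eta\in X_v.
\]
\end{prop}

\begin{proof}
By the hypothesis and Lemma \ref{anti}(i), there is a finite set $T$ of places, containing $v$, such that
\[
\text{for each }u\notin T,\quad\text{either }\pi_u\simeq\pi'_u\text{ or }\chi_u=1.
\]
Let $\lambda$ be any Hecke character, and consider
\[
\frac{L^*(s,\pi\otimes\lambda\chi)\,L^*(s,\rho\otimes\lambda)}{L^*(s,\rho\otimes\lambda\chi)\,L^*(s,\pi\otimes\lambda)}.
\]
In either of the two cases, the four local factors at $u\notin T$ cancel. So this quotient equals the product of its factors over $T$, first in a right half-plane and then, by meromorphic continuation, everywhere. The same cancellation occurs for the contragredients and for the $\epsilon$-factors. The four functional equations of Theorem \ref{global} therefore give
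\begin{equation}\label{product}
\prod_{u\in T}\frac{G_u(s,\lambda_u\chi_u)}{G_u(s,\lambda_u)}=1.
\end{equation}

Set $s=\frac12$. The set $T$ does not depend on $\lambda$, and the left side of \eqref{product} is continuous in $(\lambda_u)_{u\in T}$. By Lemma \ref{dense}, the identity holds for every tuple in $\prod_{u\in T}X_u$. Varying only the entry at $v$, we see that $G_v(\frac12,\eta\chi_v)/G_v(\frac12,\eta)$ is a constant $c \neq 0$. By \eqref{shift}, the asserted identity holds on the line $\Ree(s)=\frac12$, and hence for all $s$.
\end{proof}

\section{Correspondence}\label{sec:corr}

What remains is local.

\begin{prop}\label{finite}
If $v$ is finite, then $\pi_v\simeq\pi'_v$.
\end{prop}

\begin{proof}
By Theorem \ref{local}(b), there is an $N$ such that $G_v(s,\eta)=1$ whenever $a(\eta)>N$. For a fixed anticyclotomic $\chi$, both $a(\eta)$ and $a(\eta\chi_v)$ exceed $N$ once $a(\eta)$ is large. So the constant in Proposition \ref{key} is always $1$.

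Now let $\eta\in X_v$ be arbitrary. By Lemma \ref{anti}(ii), there is an anticyclotomic $\chi$ with $a(\chi_v)>\max\{N,a(\eta)\}$. Then $a(\eta\chi_v)>N$, whence
\[
G_v(s,\eta)=G_v(s,\eta\chi_v)=1.
\]
Theorem \ref{local}(c) finishes the proof.
\end{proof}

\begin{prop}\label{infinite}
If $v$ is infinite, then $\pi_v\simeq\pi'_v$.
\end{prop}

\begin{proof}
Let $\phi$ be the Langlands parameter of $\pi_v$. If $\theta$ is an irreducible unitary representation of the Weil group of $F_v$, then $L(s,\theta\otimes|\cdot|^t)$ has the form
\[
\Gamma_\R(s+t+iy+m)\qquad\text{or}\qquad\Gamma_\C(s+t+iy+m/2),
\]
where $y\in\R$, $m\ge0$ is an integer, and $y=m=0$ exactly when $\theta$ is trivial \cite{Kn}. For $-\frac12<t<\frac12$, this has a pole at $s=0$ precisely when $t=y=m=0$, and the pole is simple. So, by Theorem \ref{local}(a), the order of vanishing of $\gamma(s,\phi\otimes\eta)$ at $s=0$ is the multiplicity $[\phi:\eta^{-1}]$ of $\eta^{-1}$ in $\phi$. The same holds for $\rho_v$. Hence
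\[
d(\eta):=\ord_{s=0}G_v(s,\eta)=[\phi:\eta^{-1}]-[\rho_v:\eta^{-1}],
\]
and $d$ is a finitely supported function on $X_v$.

By Lemma \ref{anti}(ii), there is an anticyclotomic $\chi$ such that $\chi_v$ is non-trivial on the identity component of $F_v^\times$, and thus has infinite order. Proposition \ref{key} gives $d(\eta\chi_v)=d(\eta)$ for all $\eta$, which forces $d=0$. As $\rho_v$ factors through a group of order at most $2$, it is a sum of characters. It is therefore contained in $\phi$, and $\phi\simeq\rho_v$ by dimension.
\end{proof}

\begin{proof}[Proof of Theorem A]
We have shown that $\pi_v\simeq\pi'_v$ at every place. So each $\pi_v$ is tempered, and $L(s,\rho)=L(s,\pi)$. This function is entire, being the product of $L^*(s,\pi)$ and the reciprocals of the archimedean $L$-factors.
\end{proof}

\section{Higher rank}\label{sec:rank}

This section is not needed for Theorem A. We now take the hypotheses of Theorem B. As before, $\omega_\pi=\det\rho$, and each $\pi_v$ is unitary and generic \cite{Sh}. Theorem \ref{global} holds for $\GL(n)$ by \cite{GJ}, and Theorem \ref{local}(a) by the classification of the unitary dual \cite{Tad,Vo}. In place of Theorem \ref{local}(b), we use that for finite $v$ and $a(\eta)$ large, both $\gamma(s,\pi_v\otimes\eta)$ and $\gamma(s,\rho_v\otimes\eta)$ equal $\gamma(s,\omega_{\pi_v}\eta)\gamma(s,\eta)^{n-1}$ (\cite{JS}, \cite[Lemme 4.16]{De}). Lemma \ref{anti} is valid, with the same proof, for any non-trivial automorphism $\sigma$ of $F$.

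\begin{proof}[Proof of Theorem B]
Let $\sigma_1,\dots,\sigma_r$ be the non-trivial elements of $\Gal(F/k)$, and let $\chi_i$ be anticyclotomic for $\sigma_i$. Define $G_v$ as before, and for a function $f$ of $\eta\in X_v$ put $(\Delta_if)(\eta)=f(\eta\chi_{i,v})/f(\eta)$.

A prime of degree greater than one is fixed by some $\sigma_i$. So for almost all $u$, either $\pi_u$ and $\rho_u$ are unramified with the same $L$-factor, or some $\chi_{i,u}$ is trivial. Multiply together the quotients $L^*(s,\pi\otimes\xi)/L^*(s,\rho\otimes\xi)$ for $\xi=\lambda\prod_{i\in I}\chi_i$, with exponents $(-1)^{r-|I|}$, over all $I\subseteq\{1,\dots,r\}$. The factors at such $u$ cancel, and the proof of Proposition \ref{key} shows that
\[
\Delta_1\cdots\Delta_rG_v\ \text{ is a non-zero constant, for every place } v.
\]

Suppose $v$ is finite. Each $\Delta_i$ preserves the property of being $1$ on all sufficiently ramified characters, so the constant is $1$. As in Proposition \ref{finite}, a function $f$ with this property which satisfies $\Delta_if=1$ for every choice of $\chi_i$ is identically $1$. Removing the $\Delta_i$ one at a time gives $G_v=1$. By Theorem \ref{local}(a), the zeroes of $\gamma(s,\pi_v\otimes\eta)$ are the poles of $L(s,\pi_v\otimes\eta)$, with multiplicity, and its poles are those of $L(1-s,\check\pi_v\otimes\eta^{-1})$. The same is true for $\rho_v$. Since an Euler factor is determined by its poles, the $L$-factors agree, and hence so do the $\epsilon$-factors.

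Suppose $v$ is infinite, and choose each $\chi_{i,v}$ of infinite order. The function $d$ of Proposition \ref{infinite} is killed by the composite of the operators $d\mapsto d(\,\cdot\,\chi_{i,v})-d$. Each of them maps the finitely supported functions injectively into themselves. So $d=0$, and as before the parameter of $\pi_v$ is $\rho_v$.
\end{proof}

\end{document}
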